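# Cumulants of all orders for higher-order fields of exclusion and inclusion processes out of equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Sau proved a central limit theorem, in equilibrium, for the $k$th-order fields of symmetric exclusion, independent and inclusion particles on $\mathbb Z^d$. We work out of equilibrium, in every dimension. We show that the $n$th space-time cumulant of these fields is $O(N^{-d(n-1)})$ for every $n$, with explicit dependence on $n$, and we identify its rescaled limit. We deduce functional limit theorems at all the intermediate scales $N^{-\ell d/2}$ suggested by Chen and Sau, and Edgeworth expansions of every order. For exclusion we also obtain the optimal Berry–Esseen rate $N^{-d/2}$.

## 1. Introduction

### 1.1 Setting

Fix $d\ge1$, $\sigma\in\{-1,0,1\}$ and $\alpha>0$. If $\sigma=-1$, then $\alpha$ is an integer and only configurations with $\eta(x)\le\alpha$ are *admissible*. Otherwise all configurations are admissible. A particle jumps from $x$ to a neighbour $y$ at rate
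$$r_{xy}(\eta)=\tfrac12\,\eta(x)(\alpha+\sigma\eta(y)).$$
Let $L$ be the generator and $\eta_t$ the process on $\mathbb Z^d$ (see [CS, Appendix A]). The hydrodynamic semigroup is $P_t=e^{t\alpha\Delta/2}$. Sums over $x\sim y$ run over ordered pairs of neighbours.

Put $V=N^d$, $\varepsilon=V^{-1/2}$, $\eta^N_t=\eta_{tN^2}$, $g^N=g(\cdot/N)$ and $\eta(g)=\sum_xg(x)\eta(x)$. For $G\in\mathcal S(\mathbb R^{kd})$, the $k$th-order field is
$$X^{k,N}_t(G)=V^{-k}\sum_{\mathbf x\in(\mathbb Z^d)^k}G(\mathbf x/N)\,[\eta^N_t]_{\mathbf x},\qquad [\eta]_{\mathbf x}=\prod_{i=1}^k\big(\eta(x_i)-\#\{l<i:x_l=x_i\}\big).$$

Write $\kappa$ for joint cumulants. The law of $\eta_0$ may depend on $N$. We use two hypotheses.

* **(H1)** There is $A_0$ such that $\sup_{N,x_1}\sum_{x_2,\dots,x_n}|\kappa(\eta_0(x_1),\dots,\eta_0(x_n))|\le(n+1)^{A_0n}$ for all $n\ge1$.
* **(H2)** The limit $K^0(g_1,\dots,g_n)=\lim_N V^{-1}\kappa(\eta_0(g_1^N),\dots,\eta_0(g_n^N))$ exists for all $n$ and all $g_i\in\mathcal S(\mathbb R^d)$.

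These hold for the reversible product measures, for local equilibrium product measures with a bounded continuous profile, and for uniformly bounded deterministic configurations with a macroscopic profile. Correlated initial laws are also allowed. Under (H1) and (H2), $K^0(g)=\int g\rho_0$ for a bounded $\rho_0$, and we set $\rho_t=P_t\rho_0$.

### 1.2 Previous results

**Higher-order fields.** Chen and Sau [CS] proved the hydrodynamic limit of $X^{k,N}$. In equilibrium they proved a Gaussian limit at scale $N^{-d/2}$. Ayala, Carinci and Redig [ACR] treated the scale $N^{-kd/2}$, also in equilibrium. Section 3.2.1 of [CS] suggests that other centerings should detect each scale $N^{-\ell d/2}$, $1\le\ell\le k$. Quadratic fields in equilibrium were studied in [GJ], and recently for non-gradient exclusion in [GZ].

**Out of equilibrium.** Central limit theorems for $k=1$ are known for simple exclusion [R], long-jump inclusion [AZ], and gradient exclusion in $d\le3$ [LS]. The strongest quantitative results I know are those of Gess and Konarovskyi [GK1, GK2]. They concern $k=1$ and simple exclusion on a torus, started from a product measure with a smooth profile. For smooth path functionals, [GK2] gives a Gaussian approximation with error $N^{-\min(d/2,2)}$, and error $N^{-d/2}$ after one correction term.

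**Cumulants.** Erhard and Hairer [EH] bound space-time cumulants of simple exclusion in equilibrium for $d\ge3$. For exclusion, particle counts at a single time are controlled by stable polynomials [BBL, L2]. Macroscopic fluctuation theory [BDGJL] predicts the order and the limit of all cumulants. I know of no previous proof of this prediction to all orders out of equilibrium for the inclusion process, even for $k=1$.

### 1.3 Results

Suppose a finite set is divided into $n$ rows. A partition $Q$ of the set is *connecting* if the rows form a connected graph, two rows being joined when some block meets both. Such a partition satisfies $\sum_{B\in Q}(|B|-1)\ge n-1$. We call it a *tree* if equality holds.

**Theorem 1.** Assume (H1), and fix $k$ and $T\ge1$.

**(a)** There are $\gamma\ge1$ and continuous seminorms $\mathfrak p$ on the Schwartz spaces such that, for all $N,n\ge1$, $k_i\le k$ and $t_i\in[0,T]$,
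$$\big|\kappa\big(X^{k_1,N}_{t_1}(G_1),\dots,X^{k_n,N}_{t_n}(G_n)\big)\big|\le (n!)^\gamma\,N^{-d(n-1)}\prod_{i=1}^n\mathfrak p(G_i).\tag{1}$$

**(b)** Under (H2), $N^{d(n-1)}$ times this cumulant converges.

For first-order fields, write $o_i=(t_i,g_i)$ and denote the limit by $K(o_1,\dots,o_n)$. It is determined recursively by
$$\begin{aligned}K(o_1,\dots,o_n)={}&K^0(P_{t_1}g_1,\dots,P_{t_n}g_n)\\&+\sum_{i<j}\int_0^{t_i\wedge t_j}\!\!\int_{\mathbb R^d}\nabla P_{t_i-s}g_i\cdot\nabla P_{t_j-s}g_j\Big(\alpha\rho_{A_{ij}}+\sigma\sum_{B\subset A_{ij}}\rho_B\,\rho_{A_{ij}\setminus B}\Big)du\,ds.\end{aligned}\tag{2}$$
Here $A_{ij}=[n]\setminus\{i,j\}$, and $\rho_B(s,\cdot)$ is the bounded continuous density of the functional
$$h\mapsto K\big((s,h),\,(s\wedge t_l,P_{(t_l-s)^+}g_l)_{l\in B}\big).$$

For $G_i=\otimes_{l}\,g_{il}$, the limit is $\sum_Q\prod_{B\in Q}K((t_i,g_{il})_{(i,l)\in B})$. The sum is over trees $Q$ on the pairs $(i,l)$, with rows indexed by $i$. The formula extends to all $G_i$ by linearity and continuity.

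**(c)** If $\sigma=-1$ and the initial laws are product measures, then (1) holds with $\gamma=1$.

The power of $N$ in (1) is optimal, and so is $\gamma=1$ in (c). This is seen already in equilibrium, with $k=1$ and equal times.

At equal times, (2) is the Taylor expansion in $g$ of the Hamilton–Jacobi equation of macroscopic fluctuation theory:
$$\partial_t\mathcal K_t(g)=\int\Big(\tfrac\alpha2\rho\,\Delta g+\tfrac12\rho(\alpha+\sigma\rho)|\nabla g|^2\Big),\qquad\rho=\delta\mathcal K_t/\delta g.$$

We next define the intermediate fluctuation fields. Let $\theta^N_t(x)=\mathbb E\eta^N_t(x)/\alpha$ and $\pi(\mathbf x)=\prod_i(\alpha+\sigma\#\{l<i:x_l=x_i\})$. Define $\Theta_0,\dots,\Theta_k$ by the polynomial identity in $s$
$$\sum_{j=0}^ks^j\,\Theta_j(t,\mathbf x)=\sum_{I\subset[k]}s^{|I|}(1-s)^{k-|I|}\,[\eta^N_t]_{\mathbf x_I}\,\frac{\pi(\mathbf x)}{\pi(\mathbf x_I)}\prod_{i\notin I}\theta_t^N(x_i).$$
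If $\pi(\mathbf x_I)=0$, then $[\eta^N_t]_{\mathbf x_I}=0$ and the term is omitted. Taking $s=1$ gives $\sum_j\Theta_j=[\eta^N_t]_{\mathbf x}$. We center by removing the first $\ell$ components:
$$Y^{k,\ell,N}_t(G)=V^{\ell/2-k}\sum_{\mathbf x}G(\mathbf x/N)\sum_{j\ge\ell}\Theta_j(t,\mathbf x),\qquad1\le\ell\le k.$$
In equilibrium, $\ell=1$ gives the field of [CS]. The case $\ell=k$ gives the field of [ACR], as written in [CS, §3.2.1].

Let $Y$ be the centered Gaussian field with $\mathbb E\,Y_s(g)Y_t(h)=K((s,g),(t,h))$. By (2), it is the Ornstein–Uhlenbeck process
$$dY=\tfrac\alpha2\Delta Y\,dt+\nabla\cdot\big(\sqrt{\rho_t(\alpha+\sigma\rho_t)}\,dW\big).$$
Put $\chi_t=\rho_t(1+\sigma\rho_t/\alpha)$, and define Hermite polynomials by $e^{by-b^2v/2}=\sum_j\mathrm{He}_j(y;v)b^j/j!$.

**Theorem 2.** Assume (H1) and (H2). For $\ell\ge2$, assume also that $\rho_0$ is uniformly continuous and $\sup_x|\mathbb E\eta_0(x)-\rho_0(x/N)|\to0$.

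Then any finite family of the processes $Y^{k,\ell,N}(G)$ converges jointly in law, in the Skorokhod topology on $[0,T]$, to continuous processes $Y^{k,\ell}(G)$. These are linear and continuous in $G$, depend only on the symmetrization of $G$, and satisfy
$$Y^{k,\ell}_t(g^{\otimes k})=\binom k\ell\Big(\int g\rho_t\Big)^{k-\ell}\,\mathrm{He}_\ell\Big(Y_t(g);\int g^2\chi_t\Big).$$

By Mitoma's theorem [M], the convergence also holds in $D([0,T],\mathcal S')$. Theorem 2 of [CS] is the equilibrium case with $\ell=1$.

Finally, let $W^N\in\mathbb R^q$ have components $V^{1/2}(X_i-\mathbb EX_i)$, where $X_i=X^{k_i,N}_{t_i}(G_i)$. Let $W_*^N$ be the centered Gaussian vector with the same covariance. Writing $\kappa_n$ for the $n$th cumulant, define polynomials $a_n$ and $E_r$ on $\mathbb R^q$ by
$$a_n(\lambda)=\varepsilon^{2-n}\kappa_n(\lambda\cdot W^N),\qquad\exp\Big(\sum_{n\ge3}w^{n-2}\frac{a_n(\lambda)}{n!}\Big)=\sum_{r\ge0}w^rE_r(\lambda),$$
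as formal series in $w$. By Theorem 1, their coefficients converge as $N\to\infty$.

**Corollary 3.** Assume (H1) and (H2).

**(a)** For every $M\ge1$ and $\varphi\in\mathcal S(\mathbb R^q)$,
$$\mathbb E\varphi(W^N)=\sum_{r<M}N^{-rd/2}\,\mathbb E\big[(E_r(\partial)\varphi)(W_*^N)\big]+O(N^{-Md/2}).$$

**(b)** Let $q=1$, suppose the limiting variance is positive, and put $\Delta_N=N^{d/(4\gamma-2)}$. The Kolmogorov distance between $W^N$ and $W^N_*$ is $O(1/\Delta_N)$. Moreover $\mathbb P(W^N\ge x)\sim\mathbb P(W_*^N\ge x)$ for $0\le x=o(\Delta_N^{1/3})$.

**(c)** For exclusion with product initial laws, $\Delta_N=N^{d/2}$. In addition, $V^{-1}\log\mathbb E\exp(zV\sum_iX_i)$ converges uniformly on a fixed complex disc around $0$, to the power series given by Theorem 1(b).

By (a), the rate $N^{-d/2}$ is optimal whenever $a_3$ has a nonzero limit. Corollary 3 concerns finitely many times, so it does not contain the path-space estimate of [GK2]. For $\sigma\ge0$ we do not claim that $\gamma$ is optimal.

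**Method.** Conditional cumulants solve a triangular system whose sources are products of gradients. Such recursions are known for martingales [FGR]. We close the system in an $\ell^1$ algebra of duality polynomials. The analytic input is a time-integrated gradient bound for $m$ dual particles, proved by Nash's entropy method [N]. Heat kernel constants enter it only through their logarithms, which makes the bound polynomial in $m$.

We use two classical identities.

* *Brillinger's formula:* $\kappa(Z_1,\dots,Z_n)=\sum_Q\kappa\big(\kappa(Z_B\mid\mathcal F):B\in Q\big)$. The sum is over all partitions of $[n]$, and $Z_B=(Z_i)_{i\in B}$.
* *The Leonov–Shiryaev formula:* if variables are arranged in rows, the joint cumulant of the row products is $\sum_{Q\text{ connecting}}\prod_{B\in Q}\kappa(Z_B)$.

In Sections 2–4, constants $C$ depend only on $d$, $\alpha$ and $A_0$.

## 2. An algebra of polynomials

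For a finite configuration $\xi$ with $|\xi|$ particles, put $\xi!=\prod_x\xi(x)!$ and
$$b_\xi(\eta)=\prod_x\binom{\eta(x)}{\xi(x)},\quad[\eta]_\xi=\xi!\,b_\xi(\eta),\quad\pi(\xi)=\prod_x\prod_{0\le i<\xi(x)}(\alpha+\sigma i),\quad\Lambda(\xi)=\frac{\pi(\xi)}{\xi!}.$$
The finite system, with kernel $p_t$, is reversible for $\Lambda$, because
$$\Lambda(\zeta+\delta_x)\,r_{xy}(\zeta+\delta_x)=\tfrac12\Lambda(\zeta)(\alpha+\sigma\zeta(x))(\alpha+\sigma\zeta(y)).\tag{3}$$

Let $\mathcal P_m$ be the space of sums $f=\sum\hat f(\xi)b_\xi$, over admissible $\xi$ with $|\xi|\le m$, such that
$$|f|_1:=\sum_\xi|\hat f(\xi)|\Lambda(\xi)<\infty.$$
Such an $f$ is determined by its values on finite admissible configurations, so algebraic identities may be checked there.

Self-duality [CS, §2.2.1 and Appendix A] states that
$$\mathbb E[f(\eta_{s+t})\mid\mathcal F_s]=(S_tf)(\eta_s),\qquad\widehat{S_tf}(\zeta)=\sum_\xi p_t(\zeta,\xi)\hat f(\xi).$$
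The operator $L$ is bounded on $\mathcal P_m$, and $S_t=e^{tL}$. This semigroup contracts $|\cdot|_1$ in each degree and commutes with the translations $\tau_x$.

By duality and (H1), all moments of $\eta_t(x)$ are bounded uniformly in $t,x,N$. Hence $\|f(\eta_t)\|_{L^p}\le C_{m,p}|f|_1$ for $f\in\mathcal P_m$. This justifies the exchanges of sums and expectations below.

Write $f\ll h$ if $|\hat f|\le\hat h$ coefficientwise. Fix $m\ge2$, put $c=\max(1,1/\alpha)$, and define
$$\|f\|=\sum_\xi|\hat f(\xi)|\,\Lambda(\xi)\,\omega_{|\xi|},\qquad\omega_j=\frac{(c\,m^{c+2})^j}{(j!)^c}.$$
The semigroup also contracts this norm. On $\mathcal P_2$ we have $\|f\|\le m^C|f|_1$.

**Lemma 4.** Multiplication has nonnegative structure constants in the basis $b_\xi$, and $\|fh\|\le3\|f\|\|h\|$ for $f,h\in\mathcal P_m$. The weights $w(\xi)=\|[\eta]_\xi\|=\pi(\xi)\omega_{|\xi|}$ satisfy $w(\xi+\zeta)\le w(\xi)w(\zeta)$. Also $w(\xi)\ge1$ for admissible $\xi$ with $|\xi|\le m$.

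*Proof.* If $\sigma\le0$, then $\pi(\xi+\zeta)\le\pi(\xi)\pi(\zeta)$. If $\sigma=1$, Bernoulli's inequality and Vandermonde's identity give
$$\frac{\pi(\xi+\zeta)}{\pi(\xi)\pi(\zeta)}=\prod_x\prod_{0\le i<\zeta(x)}\Big(1+\frac{\xi(x)}{\alpha+i}\Big)\le\prod_x\binom{\xi(x)+\zeta(x)}{\zeta(x)}^c\le\binom{|\xi|+|\zeta|}{|\zeta|}^c.$$
So $w$ is submultiplicative.

For admissible $\zeta$ with $|\zeta|\le m$ and $\zeta(x)\ge1$,
$$\frac{w(\zeta)}{w(\zeta-\delta_x)}=(\alpha+\sigma(\zeta(x)-1))\frac{c\,m^{c+2}}{|\zeta|^c}\ge m^2.$$
In particular $w(\zeta)\ge1$.

Finally, $[\eta]_\xi[\eta]_\zeta=\sum[\eta]_{\xi+\zeta-\nu}$. The sum is over partial matchings between particles of $\xi$ and particles of $\zeta$ at the same site, and $\nu$ records the sites of the matched pairs. There are at most $m^{2j}/j!$ matchings of size $j$. Each contributes norm at most $m^{-2j}w(\xi)w(\zeta)$. Summing over $j$ gives the product bound. ∎

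For $x\sim y$, define
$$D_{xy}f=\sum_\zeta\big(\hat f(\zeta+\delta_y)-\hat f(\zeta+\delta_x)\big)b_\zeta,\qquad J_{xy}h(\eta)=r_{xy}(\eta)\,h(\eta-\delta_x).$$
The sum is over $\zeta$ such that $\zeta+\delta_x$ and $\zeta+\delta_y$ are both admissible. By Pascal's rule,
$$f(\eta-\delta_x+\delta_y)-f(\eta)=(D_{xy}f)(\eta-\delta_x)\quad\text{whenever }r_{xy}(\eta)>0.\tag{4}$$

Let $J^+_{xy}$ be $J_{xy}$ with the factor $\alpha+\sigma\eta(y)$ replaced by $\alpha+\eta(y)$. Since $\eta(x)[\eta-\delta_x]_\zeta=[\eta]_{\zeta+\delta_x}$, Lemma 4 gives, on $\mathcal P_{m-2}$,
$$f\ll h\ \Longrightarrow\ J_{xy}f\ll J^+_{xy}h,\qquad\|J^+_{xy}h\|\le m^C\|h\|.\tag{5}$$

## 3. A gradient bound that is polynomial in the number of particles

Let $q_t$ be the one-particle kernel. We use the standard bounds
$$q_t(x,y)\le Ct^{-d/2},\qquad\|q_t(x,\cdot)-q_t(y,\cdot)\|_1\le C|x-y|(1+t)^{-1/2}.$$
Also, the Shannon entropy of $q_t(x,\cdot)$ is at most $\frac d2\log t+C$ for $t\ge1$.

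For $\sigma=-1$, the process is the projection of simple exclusion on the *ladder* $\mathbb Z^d\times[\alpha]$. There the contents of $(x,i)$ and $(y,l)$ are exchanged at rate $\frac12$ whenever $x\sim y$.

**Lemma 5.** For $j\ge1$ particles, $p_t(\xi,\zeta)\le e^{Cj^3}t^{-jd/2}$.

*Proof.* For $\sigma=-1$, apply Liggett's comparison inequality [L1, Proposition VIII.1.7] on the ladder. It shows that the probability that all particles lie in a given set is at most the same probability for independent walkers. Taking the sites above the support of $\zeta$ gives the bound $(Cjt^{-d/2})^j$.

For $\sigma\ge0$, label the particles. This gives a nearest-neighbour chain on $\mathbb Z^D$, $D=jd$. Its reversible measure $\pi$ lies between $\alpha^j$ and $(\alpha+j)^j$, and its conductances are at least $\alpha^{j+1}/2$. Splitting Plancherel's integral into low and high frequencies gives, for all $r>0$,
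$$\|u\|_2^2\le r^D\|u\|_1^2+r^{-2}\sum_{\text{edges}}(\nabla u)^2.$$
Let $u_t$ be the density with respect to $\pi$ of the chain started from a point, and put $z(t)=\sum\pi u_t^2$. Then
$$z\le M(r^D+r^{-2}|z'|),\qquad M=e^{Cj^2}.$$
Choose $r^D=z/(2M)$ and integrate. This gives $z(t)\le2M(DM/t)^{D/2}$.

By reversibility and Cauchy–Schwarz, the same bound holds for $\sup u_{2t}$. Multiply by $\pi$ and sum over at most $j!$ labellings. ∎

**Lemma 6.** For $f\in\mathcal P_m$ and $t\ge0$,
$$\int_0^t\sum_{x\sim y}\|D_{xy}S_sf\|\,ds\le m^C\sqrt t\,\|f\|.$$

*Proof.* It suffices to take $f=b_\xi/\Lambda(\xi)$ with $1\le j=|\xi|\le m$. Then $\|f\|=\omega_j$, and $S_tf$ has coefficients $u_t(\zeta)=p_t(\xi,\zeta)/\Lambda(\zeta)$. Write $\zeta^{xy}=\zeta-\delta_x+\delta_y$ and put
$$\Gamma(t)=\sum_\zeta\sum_{x\sim y}\Lambda(\zeta)r_{xy}(\zeta)\,|u_t(\zeta^{xy})-u_t(\zeta)|.$$
By (3) and $\omega_{j-1}\le\omega_j$,
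$$\sum_{x\sim y}\|D_{xy}S_tf\|\le2c^2\omega_j\Gamma(t).$$
The total jump rate is at most $dj(\alpha+j)$, so $\Gamma\le Cj^2$. This handles times up to $1$.

Let $H(t)=-\sum_\zeta p_t(\xi,\zeta)\log u_t(\zeta)$. We claim that
$$\big|H(t)-\tfrac{jd}2\log t\big|\le Cj^3\qquad(t\ge1).\tag{6}$$
Since $|\log\Lambda(\zeta)|\le Cj^2$, we may replace $H(t)$ by the Shannon entropy of $p_t(\xi,\cdot)$. Lemma 5 gives the lower bound.

For the upper bound, list the particles at time $t$ in uniformly random order. Mean occupations evolve by $q_t$, so each entry of the list has law $j^{-1}\sum_x\xi(x)q_t(x,\cdot)$. The entropy of this law is at most $\log j+\frac d2\log t+C$. Subadditivity of entropy now proves (6).

Next,
$$2H'(t)=\sum_\zeta\sum_{x\sim y}\Lambda(\zeta)r_{xy}(\zeta)\big(u_t(\zeta^{xy})-u_t(\zeta)\big)\big(\log u_t(\zeta^{xy})-\log u_t(\zeta)\big).$$
Termwise differentiation is legitimate. Indeed, locally uniformly in $t>0$, both $p_t$ and $\partial_tp_t$ have Poisson tails in the graph distance from $\xi$. The function $|\log u_t|$ and the volume of balls grow at most polynomially in that distance.

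Use $(a-b)^2\le\frac{a+b}2(a-b)(\log a-\log b)$ and Cauchy–Schwarz. This gives $\Gamma^2\le2dj(\alpha+j)H'$. By (6),
$$\int_t^{2t}\Gamma(s)\,ds\le Cj\sqrt t\,\big(H(2t)-H(t)\big)^{1/2}\le Cj^{5/2}\sqrt t\qquad(t\ge1).$$
Sum over dyadic intervals. ∎

## 4. The main estimate

In this section time is not rescaled. For $R\ge1$, put $\|g\|_{(R)}=\|g\|_\infty+R\sup_{x\sim y}|g(x)-g(y)|$.

**Proposition 7.** Assume (H1). Let $n\ge0$, $m=n+2$, $f\in\mathcal P_2$ and $g_1,\dots,g_n\in\ell^1(\mathbb Z^d)$. Let $t_0,\dots,t_n\in[0,R^2]$ and $s\in[0,t_0]$. Then
$$\big|\kappa\big(f(\eta_{t_0}),\eta_{t_1}(g_1),\dots,\eta_{t_n}(g_n)\big)\big|\le m^{Cm}\Big(|S_sf|_1+\frac{\sqrt s}R|f|_1\Big)\prod_{i=1}^n\|g_i\|_{(R)}.$$

*Proof.* Normalize so that $\|g_i\|_{(R)}\le1$, and put $\beta=|S_sf|_1+R^{-1}\sqrt s\,|f|_1$. Let $h_0=f$ and $h_i=\eta(g_i)$.

**Step 1: conditional cumulants.** For nonempty $B\subset\{0,\dots,n\}$, put $t_B=\min_{i\in B}t_i$. For $t\le t_B$, duality and Lemma 4 give polynomials $M_B(t)$ and $F_B(t)$ such that
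$$M_B(t)(\eta_t)=\mathbb E\Big[\prod_{i\in B}h_i(\eta_{t_i})\,\Big|\,\mathcal F_t\Big],\qquad F_B(t)(\eta_t)=\kappa\big((h_i(\eta_{t_i}))_{i\in B}\,\big|\,\mathcal F_t\big).$$
Their degrees are at most $|B|+\mathbf 1_{0\in B}$. We have $-\partial_tM_B=LM_B$ and $F_{\{i\}}(t)=S_{t_i-t}h_i$. If $|B|\ge2$, then $F_B(t_B)=0$, because one entry of the cumulant is then deterministic.

Fix $B$, and introduce commuting formal variables $\lambda_i$, $i\in B$, with $\lambda_i^2=0$. With $F=\sum_{\emptyset\ne B'\subset B}\lambda^{B'}F_{B'}$, the moment–cumulant relation reads $e^F=1+\sum\lambda^{B'}M_{B'}$. By (4),
$$-\partial_tF=e^{-F}Le^F=\sum_{x\sim y}J_{xy}\big(e^{D_{xy}F}-1\big).$$
For $y\sim0$ and $(t,x)\in[0,t_B]\times\mathbb Z^d$, define
$$\phi_{B,y}(t,x)=D_{0y}\tau_{-x}F_B(t),\qquad\psi_B(t,x)=\sum_{Q}\sum_{y\sim0}J_{0y}\prod_{B'\in Q}\phi_{B',y}(t,x).$$
Here $Q$ runs over partitions of $B$ with at least two blocks, so each product has degree at most $m-2$.

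The coefficient of $\lambda^B$ gives $-\partial_tF_B=LF_B+\sum_z\tau_z\psi_B(t,z)$. Hence, for $|B|\ge2$,
$$F_B(t)=\int_0^{t_B-t}\sum_zS_r\tau_z\psi_B(t+r,z)\,dr,\tag{7}$$
$$\phi_{B,y}(t,x)=\int_0^{t_B-t}\sum_zD_{0y}S_r\tau_z\psi_B(t+r,x+z)\,dr.\tag{8}$$

**Step 2: majorants.** Let $\psi$ be one of $\psi_B$, $\phi_{B,y}$. Define $\langle\psi\rangle$ to be the polynomial whose coefficient at $\xi$ is
$$\sup_{t,x}\big|\widehat{\psi(t,x)}(\xi)\big|\quad\text{if }0\notin B,\qquad\quad R^{-2}\int_0^{t_B}\sum_x\big|\widehat{\psi(t,x)}(\xi)\big|\,dt\quad\text{if }0\in B.$$
Put
$$U_B=R\sum_{y\sim0}\|\langle\phi_{B,y}\rangle\|,\qquad U'_B=R^2\|\langle\psi_B\rangle\|.$$

For $i\ge1$, $\phi_{\{i\},y}(t,x)$ is a constant polynomial, equal to a discrete gradient of $q_{t_i-t}g_i$. So $U_{\{i\}}\le2d$. Applying Lemma 6 separately on $[0,s]$ and $[s,t_0]$ gives
$$U_{\{0\}}=R^{-1}\int_0^{t_0}\sum_{x\sim y}\|D_{xy}S_rf\|\,dr\le m^C\beta.$$

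Now let $|B|\ge2$. If $0\in B$, exactly one block of each partition contains $0$; otherwise none does. The structure constants are nonnegative, so Hölder's inequality applied to each coefficient gives
$$\langle\psi_B\rangle\ll\sum_Q\sum_{y\sim0}J^+_{0y}\prod_{B'\in Q}\langle\phi_{B',y}\rangle.$$
By Lemma 4, (5) and $R^{2-|Q|}\le1$,
$$U'_B\le m^C\sum_Q3^{|Q|}\prod_{B'\in Q}U_{B'}.$$

Formula (8) is a convolution in $(t,x)$. Apply Young's inequality to each coefficient, in $L^\infty$ or $L^1$ as appropriate, and then Lemma 6:
$$U_B\le R\sum_\xi\widehat{\langle\psi_B\rangle}(\xi)\int_0^{R^2}\sum_z\sum_{y\sim0}\|D_{0y}S_r\tau_zb_\xi\|\,dr\le m^CU'_B.$$

Iterating the last two inequalities gives a sum over rooted trees with leaf set $B$, in which every internal vertex has at least two children. Each such tree has fewer than $2|B|$ vertices, and there are at most $(2|B|)^{2|B|}$ of them. Put $\beta_B=\beta$ if $0\in B$, and $\beta_B=1$ otherwise. Then
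$$U_B,\ U'_B\le m^{C|B|}\beta_B.$$

By (7) and contractivity, we obtain two bounds at time zero.

* If $0\in B$, then $\|F_B(0)\|\le m^{C|B|}\beta$. For $B=\{0\}$ this uses $s\le t_0$.
* If $0\notin B$, then $F_B(0)\ll\sum_z\tau_z\bar F_B$, where $\bar F_B$ has no constant term and $\|\bar F_B\|\le m^{C|B|}$. Take $\bar F_B=\int_0^{R^2}S_r\langle\psi_B\rangle\,dr$, or $\bar F_B=\eta(0)$ if $B$ is a singleton.

**Step 3: the initial law.** Suppose $\sum_{i=1}^p|\xi_i|\le m$ and $\xi_2,\dots,\xi_p\ne0$. We claim that, under the law of $\eta_0$,
$$\sum_{z_2,\dots,z_p}\big|\kappa\big([\eta]_{\xi_1},\tau_{z_2}[\eta]_{\xi_2},\dots,\tau_{z_p}[\eta]_{\xi_p}\big)\big|\le m^{Cm}.\tag{9}$$
The case $\xi_1=0$ is trivial. Otherwise, expand the falling factorials into monomials, at a cost of at most $m^m$. The Leonov–Shiryaev formula then gives at most $m^m$ connecting partitions.

For each partition, order the blocks so that every block meets row $1$ or a row met by an earlier block. Process the blocks in reverse order. For each block, sum over the translations of those rows, other than row $1$, that it is the first to meet. At least one point of the block stays fixed in this sum. By (H1), a block of size $l$ therefore contributes at most $(l+1)^{A_0l}$. This proves (9).

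By Brillinger's formula, the cumulant in the proposition equals
$$\sum_Q\kappa\big(F_B(0)(\eta_0):B\in Q\big),$$
a sum of at most $m^m$ terms. Expand each term multilinearly in falling factorials. The two bounds at the end of Step 2, together with (9) and $w\ge1$, bound each term by $m^{Cm}\beta$. ∎

From now on, constants may depend on $T$ and $k$. Put
$$|g|_N=V^{-1}\|g\|_1+\|g\|_{(N)}.$$
This norm is submultiplicative, and $g\mapsto\sup_N|g^N|_N$ is a continuous seminorm on $\mathcal S(\mathbb R^d)$. Proposition 7, with $R=N\sqrt T$, $s=0$ and $f$ linear, gives a $\gamma_0$ such that
$$\big|\kappa\big(\eta^N_{t_1}(g_1),\dots,\eta^N_{t_n}(g_n)\big)\big|\le C^n(n!)^{\gamma_0}\,V\prod_i|g_i|_N.\tag{10}$$

## 5. The limit for first-order fields

We need one local replacement estimate.

**Lemma 8.** Let $0<\delta<1$ and $x\sim y$. Let $\nu$ be the probability vector with $\nu(a)$ proportional to $(\delta N-|a-x|)^+$. Put $f=\eta(x)\eta(y)-\eta(\nu)^2$. Then $|f|_1\le C$ and
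$$\limsup_{N\to\infty}|S_{\delta N^2}f|_1\le C\sqrt\delta.$$

*Proof.* We first compare two interacting particles with two independent ones. On symmetric functions $h(a,b)$, the two generators differ by
$$\tfrac\sigma2\mathbf 1_{a\sim b}\big(h(a,a)+h(b,b)-2h(a,b)\big).$$
For $h=(q_r\otimes q_r)h_0$, the bracket is the integral of $h_0$ against $(q_r(a,\cdot)-q_r(b,\cdot))^{\otimes2}$. Its absolute value is thus at most $C\|h_0\|_\infty/(1+r)$.

At time $r\ge1$, both interacting particles are within distance $r^{3/4}$ of the set of initial sites, except with probability $Cr^{-1/2}$. This follows from Chebyshev's inequality applied to the mean occupations. That region contains at most $Cr^{3d/4}$ adjacent pairs, each of probability at most $Cr^{-d}$ by Lemma 5. So the particles are adjacent with probability at most $C(1+r)^{-1/4}$.

By Duhamel's formula, the total variation distance between the two unlabelled systems at time $t$ is at most
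$$C\int_0^t(1+r)^{-1/4}(1+t-r)^{-1}dr.$$
This tends to $0$, uniformly in the starting point. Using the gradient bound for $q_t$, we get, for $t=\delta N^2$ and uniformly over $a\ne b$ in the support of $\nu$,
$$\big|S_t\big(\eta(x)\eta(y)-\eta(a)\eta(b)\big)\big|_1=\alpha^2\|p_t(\delta_x+\delta_y,\cdot)-p_t(\delta_a+\delta_b,\cdot)\|_1\le C\sqrt\delta+o(1).$$
Average against $\nu(a)\nu(b)$. The diagonal terms contribute $O(\|\nu\|_\infty)$. ∎

**Proof of (2).** We use induction on $n$. In this proof, constants may depend on $n$ and on the $g_i$.

Put $g_{i,s}=q_{N^2(t_i-s)^+}g_i^N$ and $Z_i(s)=\eta^N_{s\wedge t_i}(g_{i,s})$. Each $Z_i$ is a martingale with terminal value $\eta^N_{t_i}(g_i^N)$.

By Taylor's and Duhamel's formulas, $g_{i,s}-(P_{(t_i-s)^+}g_i)^N$ tends to zero in the norms $\|\cdot\|_\infty$ and $V^{-1}\|\cdot\|_1$, uniformly in $s\le T$. So does $N$ times its discrete gradient.

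Take formal variables with $\lambda_i^2=0$, and put $g_s=\sum_{i:t_i>s}\lambda_ig_{i,s}$ and $Z=\sum_i\lambda_iZ_i$. Between consecutive observation times,
$$\frac d{ds}\mathbb Ee^{Z(s)}=N^2\sum_{x\sim y}\big(e^{g_s(y)-g_s(x)}-1-g_s(y)+g_s(x)\big)\,\mathbb E\big[r_{xy}(\eta^N_s)e^{Z(s)}\big].$$
Divide by $\mathbb Ee^{Z(s)}$, take the coefficient of $\lambda_1\cdots\lambda_n$, and integrate:
$$\begin{aligned}\kappa(Z_{[n]}(T))={}&\kappa(Z_{[n]}(0))\\&+\sum_{|I|\ge2}\int_0^{\min_{i\in I}t_i}N^2\sum_{x\sim y}\prod_{i\in I}\big(g_{i,s}(y)-g_{i,s}(x)\big)\,\kappa\big(r_{xy}(\eta^N_s),Z_{[n]\setminus I}(s)\big)\,ds.\end{aligned}\tag{11}$$

Divide (11) by $V$. By (H2) and (10), the first term tends to $K^0(P_{t_1}g_1,\dots,P_{t_n}g_n)$. This settles $n=1$. By Proposition 7, the cumulants under the integral are uniformly bounded. Hence the terms with $|I|\ge3$ are $O(1/N)$.

It remains to treat $|I|=2$. Fix $s>0$. For $|A|\le n-2$, put
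$$\rho^N_A(x)=\kappa(\eta^N_s(x),Z_A(s)).$$
These functions are uniformly bounded. Let $\delta<\min(s,1)$ and $|x-x'|\le\delta N$. Apply Proposition 7 to $f=\eta(x)-\eta(x')$, with smoothing time $\delta N^2$. It gives
$$|\rho_A^N(x)-\rho^N_A(x')|\le C\sqrt\delta.$$
By the induction hypothesis and (10), $\rho_A^N(\lfloor N\cdot\rfloor)$ converges weakly to $\rho_A(s,\cdot)$. The last display shows that the convergence is locally uniform and that the limit is continuous.

Now let $x\sim y$. By Proposition 7 and Lemma 8,
$$\kappa\big(\eta^N_s(x)\eta_s^N(y),Z_A(s)\big)=\kappa\big(\eta^N_s(\nu)^2,Z_A(s)\big)+O(\sqrt\delta)+o(1),$$
uniformly in $x$. By the Leonov–Shiryaev formula, the cumulant on the right equals
$$\kappa\big(\eta^N_s(\nu),\eta^N_s(\nu),Z_A(s)\big)+\sum_{B\subset A}\Big(\sum_a\nu(a)\rho^N_B(a)\Big)\Big(\sum_a\nu(a)\rho^N_{A\setminus B}(a)\Big).$$
By (10), the first term is at most $CV|\nu|_N^2=O_\delta(1/V)$.

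Let $N\to\infty$ and then $\delta\to0$. We obtain, locally uniformly in $x/N$,
$$\kappa\big(r_{xy}(\eta^N_s),Z_A(s)\big)-\tfrac12\Big(\alpha\rho_A+\sigma\sum_{B\subset A}\rho_B\rho_{A\setminus B}\Big)(s,x/N)\longrightarrow0.$$
Dominated convergence in (11) gives (2). ∎

## 6. Proof of Theorem 1

### Parts (a) and (b)

The field $X^{k,N}$ is a sum over $k$-tuples of distinct particles. Möbius inversion over partitions $Q$ of $[k]$ gives
$$X^{k,N}_t(\otimes_lg_l)=\sum_QV^{|Q|-k}\prod_{B\in Q}(-1)^{|B|-1}(|B|-1)!\;X^{1,N}_t\Big(\prod_{l\in B}g_l\Big).\tag{12}$$

First take product test functions whose factors satisfy $\sup_N|g^N|_N\le1$. Insert (12), and apply the Leonov–Shiryaev formula and (10). The cumulant in (1) is then bounded by $C^n$ times the largest of the sums
$$\sum_{Q\text{ connecting}}\ \prod_{B\in Q}(|B|!)^{\gamma_0}\,V^{1-|B|},\tag{13}$$
taken over arrangements of at most $kn$ points in $n$ rows. Each such sum is at most $((kn)!)^{\gamma_0+1}V^{1-n}$. This proves (1) for product functions, the factor $C^n$ being absorbed into the seminorms.

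After multiplication by $V^{n-1}$, the only surviving terms come from the partition into singletons in (12) and from trees in the Leonov–Shiryaev formula. Section 5 then gives the stated limit.

For general $G$, use its expansion in Hermite functions, $G=\sum_{\mathbf j}c_{\mathbf j}(G)\,h_{j_1}\otimes\dots\otimes h_{j_k}$. If $\mathfrak p_1$ is a continuous seminorm on $\mathcal S(\mathbb R^d)$, then $\mathfrak p_1(h_j)$ grows at most polynomially in $j$. Therefore
$$\mathfrak p(G)=\sum_{\mathbf j}|c_{\mathbf j}(G)|\prod_l\mathfrak p_1(h_{j_l})\tag{14}$$
is a continuous seminorm on $\mathcal S(\mathbb R^{kd})$. Multilinearity and dominated convergence extend (a) and (b) to all test functions.

### Part (c)

We use the following theorem of Borcea, Brändén and Liggett [BBL, Theorem 4.20], in the form given in [BB, §1].

> Let $\mathbb D$ be an open disc, and let $\Phi$ be a multi-affine complex polynomial with no zero when all its variables lie in $\mathbb D$. Then $p\Phi+(1-p)\Phi\circ\tau$ has the same property, for every transposition $\tau$ of the variables and every $p\in[0,1]$.

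Choose $r_0\in(0,1)$ with $(1+r_0)^\alpha<2$. We claim that, for complex $g_i\in\ell^1$,
$$\sum_i\|g_i\|_\infty<r_0/4\quad\Longrightarrow\quad\mathbb E\exp\Big(\sum_i\eta_{t_i}(g_i)\Big)\ne0.\tag{15}$$

Work first on the ladder over a finite box. Place the initial particles independently over different sites $x$. Consider the multi-affine polynomial
$$\Phi_t(z)=\mathbb E\Big[\exp\Big(\sum_{i:t_i\le t}\eta_{t_i}(g_i)\Big)\prod_{v\text{ occupied at time }t}z_v\Big].$$
We follow a zero-free polydisc $\{|z_v-1|<r\text{ for all }v\}$ through time.

* Initially, before any observation, $\Phi$ is a product over $x$. For $r=r_0$, each factor differs from $1$ by at most $(1+r_0)^\alpha-1<1$.
* An observation replaces $z_{(x,l)}$ by $e^{g_i(x)}z_{(x,l)}$. This reduces $r$ by at most $4\|g_i\|_\infty$.
* Between observations, Trotter's formula writes the evolution as a limit of compositions of the operations in the quoted theorem. The value at $(1,\dots,1)$ does not change. By Hurwitz's theorem, $r$ is preserved.

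The final radius is positive, which gives (15) in a finite box. Let the box increase to $\mathbb Z^d$. Hurwitz's theorem, applied to $z\mapsto\mathbb E\exp(z\sum_i\eta_{t_i}(g_i))$, gives (15).

Suppose $|g_i|_N\le1$. By (15), the function $\log\mathbb E\exp(\sum_iz_i\eta^N_{t_i}(g_i))$ is holomorphic for $|z_i|<r_0/(4n)$. It vanishes at $0$, and its real part is at most $\alpha V$. By the Borel–Carathéodory inequality, its modulus is at most $2\alpha V$ on the polydisc of half the radius. Cauchy's estimate improves the right side of (10) to $C^n(n-1)!\,V$.

We may thus replace $(|B|!)^{\gamma_0}$ by $(|B|-1)!$ in (13). Over partitions of $q$ points into $q-j$ blocks, the sum of $\prod_B(|B|-1)!$ is a Stirling number of the first kind. It equals the $j$th elementary symmetric function of $1,\dots,q-1$, so it is at most $q^{2j}/j!$. For $n\le V$, the sum (13) is therefore bounded by
$$\sum_{j\ge n-1}\frac{(k^2n^2/V)^j}{j!}\le\frac{(k^2n^2/V)^{n-1}}{(n-1)!}\,e^{k^2n}\le C^nn!\,V^{1-n}.$$

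It remains to treat $n>V$. Let $X$ be a real linear combination of fields with normalized product test functions, with coefficients of total absolute value at most $1$. Then $|X|\le C$, and $|\kappa_n(VX)|\le C^nn!\,V$ for $n\le V$. Put
$$\Psi(z)=\sum_{n\le V}\kappa_n(VX)\,z^n/n!.$$
On a fixed disc $|z|\le r_1$, we have $|\Psi|\le V$ and $|\mathbb Ee^{zVX}|\le e^V$. So the function $e^{-\Psi(z)}\mathbb Ee^{zVX}-1$ is bounded there by $2e^{2V}$. It vanishes to order at least $V+1$ at $0$. By Schwarz's lemma, its modulus is at most $2e^{-2}<\frac12$ for $|z|\le e^{-2}r_1$.

On this smaller disc, $\log\mathbb Ee^{zVX}$ is holomorphic and bounded by $2V$. Hence $|\kappa_n(X)|\le C^nn!\,V^{1-n}$ for every $n$. Polarization costs a factor $n^n/n!\le e^n$, and (14) extends the bound to all test functions. ∎

## 7. Proof of Theorem 2

**Step 1: the first-order field.** Let $Y^N=Y^{1,1,N}$. Its cumulants of order $n\ge3$ are $O(\varepsilon^{n-2})$, and its covariance converges to $K$. So its finite-dimensional distributions converge to those of $Y$.

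With $\Delta_N$ the rescaled discrete Laplacian, Dynkin's formula gives
$$Y^N_t(g)=Y_0^N(g)+\int_0^tY^N_s(\tfrac\alpha2\Delta_Ng)\,ds+M_t,$$
where $M$ is a martingale with
$$\frac{d\langle M\rangle_t}{dt}=\frac{N^2}V\sum_{x\sim y}\big(g^N(y)-g^N(x)\big)^2r_{xy}(\eta^N_t).$$
By (10) and the moment bounds of Section 2, both the drift and $d\langle M\rangle_t/dt$ are bounded in every $L^p$, uniformly in $N$ and $t\le T$. Aldous's criterion gives tightness.

We also get $\mathbb E|Y^N_t(g)-Y^N_s(g)|^2\le C|t-s|$, so the Gaussian limit is continuous. The decomposition bounds $M_T$ in every $L^p$, and Doob's inequality then yields
$$\sup_N\Big\|\sup_{t\le T}|Y^N_t(g)|\Big\|_{L^p}\le C_p\,\mathfrak p_1(g)\tag{16}$$
for a continuous seminorm $\mathfrak p_1$. Finally, $\mathbb EX^{1,N}_t(g)\to\int g\rho_t$ uniformly on $[0,T]$, because these functions of $t$ are uniformly Lipschitz.

**Step 2: a generating function.** Put $\mathcal Z^{k,j}_t(G)=V^{j/2-k}\sum_{\mathbf x}G(\mathbf x/N)\Theta_j(t,\mathbf x)$. Then
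$$Y^{k,\ell,N}=\sum_{j\ge\ell}\varepsilon^{j-\ell}\mathcal Z^{k,j}.$$
At a single site, we have the formal identity
$$\sum_{i,l\ge0}\binom\eta iu^i\,\frac{v^l}{l!}\prod_{h=0}^{l-1}\big(\alpha+\sigma(i+h)\big)=(1-\sigma v)^{-\alpha/\sigma}\Big(1+\frac u{1-\sigma v}\Big)^\eta,$$
where the first factor on the right means $e^{\alpha v}$ if $\sigma=0$.

Multiply over sites, with $u_x=b\varepsilon g^N(x)$ and $v_x=(a\varepsilon^2-b\varepsilon)g^N(x)\theta^N_t(x)$. The definition of $\Theta_j$, with $s=b/(a\varepsilon)$, gives
$$\sum_{k\ge j\ge0}\frac{a^{k-j}b^j}{k!}\mathcal Z^{k,j}_t(g^{\otimes k})=\prod_x(1-\sigma v_x)^{-\alpha/\sigma}\Big(1+\frac{u_x}{1-\sigma v_x}\Big)^{\eta^N_t(x)}.$$

Up to cubic terms, the logarithm of one factor is $\alpha v+\alpha\sigma v^2/2+\eta(u+\sigma uv-u^2/2)$. So the logarithm of the product is
$$a\,\mathbb EX^{1,N}_t(g)+b\,Y^N_t(g)-\tfrac12b^2\,\Sigma^N_t+\mathcal R^N_t(a,b),\tag{17}$$
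where
$$\Sigma^N_t=V^{-1}\sum_xg^N(x)^2\Big(\eta^N_t(x)\big(1+2\sigma\theta^N_t(x)\big)-\alpha\sigma\theta_t^N(x)^2\Big).$$
Each coefficient of $\mathcal R^N_t$ is bounded by $C\varepsilon V^{-1}\sum_xg^N(x)^2(1+\eta^N_t(x))$. Here $C$ depends on the coefficient and on $\|g\|_\infty$.

By (16), the supremum over $t\le T$ of each coefficient of (17) is bounded in every $L^p$. For $\mathcal R^N$ it is $O(\varepsilon)$. Exponentiating and using homogeneity in $g$, we get
$$\sup_N\Big\|\sup_{t\le T}|\mathcal Z^{k,j}_t(g^{\otimes k})|\Big\|_{L^2}\le\mathfrak p_2(g)^k\tag{18}$$
for a continuous seminorm $\mathfrak p_2$. Thus the terms with $j>\ell$ in $Y^{k,\ell,N}$ are negligible. The coefficient with $j=1$ does not involve $\Sigma^N$, which settles $\ell=1$ for tensor powers.

Under the additional assumption for $\ell\ge2$, we have $\alpha\theta^N_t(x)-\rho_t(x/N)\to0$ uniformly in $x$ and $t\le T$. The set $\{\rho_t:t\le T\}$ is compact in the uniform norm. It can therefore be approximated by finitely many smooth functions $h$ with bounded derivatives. Apply Step 1 to $g^2$ and to the functions $g^2h$. This gives
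$$\sup_{t\le T}\Big|\Sigma^N_t-\int g^2\chi_t\Big|\to0\quad\text{in probability.}$$
Hence the generating function converges, coefficientwise and as a process, to
$$\exp\Big(a\int g\rho_t+bY_t(g)-\tfrac12b^2\int g^2\chi_t\Big).$$
The convergence is joint over finitely many $g$. This gives the stated formula.

**Step 3: general test functions.** The $\Theta_j$ are symmetric in $\mathbf x$. Polarization therefore extends the convergence and (18) to finite sums of product functions. By (14),
$$\sup_N\Big\|\sup_{t\le T}|Y^{k,\ell,N}_t(G)|\Big\|_{L^2}\le\mathfrak p(G)$$
for a continuous seminorm $\mathfrak p$. By Fatou's lemma, the limit satisfies the same bound. Approximating $G$ by finite sums of products completes the proof. ∎

## 8. Proof of Corollary 3

**(a)** Fix $\lambda\in\mathbb R^q$. By (1), $|a_n(\lambda)|\le(n!)^\gamma b^n$ with $b=C(1+|\lambda|)\ge1$. Put $\beta=1/(6\gamma+6)$, and let $p$ be the least even integer above $\varepsilon^{-3\beta}$. We may assume that $\varepsilon$ is small.

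Suppose first that $b\le\varepsilon^{-\beta}$. For $2\le n\le p$, the numbers $(n!)^\gamma(2b)^n\varepsilon^{n-2}$ decrease at least by a factor $2$ at each step. Hence
$$\Psi(z)=\sum_{n=2}^p\varepsilon^{n-2}a_n(\lambda)\frac{z^n}{n!}$$
satisfies $|\Psi|\le Cb^2$ on $|z|\le2$. The $n$th Taylor coefficient of $e^\Psi$ is therefore at most $2^{-n}e^{Cb^2}$ in modulus. For $n\le p$, it equals $\mathbb E(\lambda\cdot W^N)^n/n!$.

Taylor's formula for the characteristic function has remainder at most $\mathbb E(\lambda\cdot W^N)^p/p!$, since $p$ is even. Thus
$$\big|\mathbb Ee^{i\lambda\cdot W^N}-e^{\Psi(i)}\big|\le3\cdot2^{-p}e^{Cb^2},$$
which is smaller than every power of $\varepsilon$.

Next,
$$\Psi(i)=-\tfrac12a_2(\lambda)+U(\varepsilon)+O(\varepsilon^Mb^{M+2}),\qquad U(w)=\sum_{n=3}^{M+1}w^{n-2}\frac{a_n(i\lambda)}{n!}.$$
On $|w|\le b^{-3}$ we have $|U|\le C_M$. Also $\varepsilon b^3\le\frac12$ and $a_2(\lambda)\ge0$. Cauchy's estimate for $e^U$ gives
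$$\mathbb Ee^{i\lambda\cdot W^N}=e^{-a_2(\lambda)/2}\sum_{r<M}\varepsilon^rE_r(i\lambda)+O(\varepsilon^Mb^{3M}).$$

If $b>\varepsilon^{-\beta}$, the left side and the main term are both $O(b^{3M})$, hence $O(\varepsilon^Mb^{3M+M/\beta})$. So the expansion holds for all $\lambda$, with an error of $\varepsilon^M$ times a polynomial in $|\lambda|$. Integrate against the Fourier transform of $\varphi$.

**(b)** We use the lemma of Rudzkis, Saulis and Statulevičius (see [SS, Chapter 2] or [DJS]). Suppose $Z$ has mean $0$ and variance $1$, and $|\kappa_n(Z)|\le(n!)^\gamma\Delta^{2-n}$ for $n\ge3$. Put $\Delta_*=\Delta^{1/(2\gamma-1)}$. Then the Kolmogorov distance from $Z$ to the standard normal law is at most $C_\gamma/\Delta_*$. As $\Delta\to\infty$, the ratio of their upper tails tends to $1$ for $0\le x=o(\Delta_*^{1/3})$.

By (1), this applies to the normalized $W^N$, with $\Delta$ a constant multiple of $N^{d/2}$.

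**(c)** Theorem 1(c) gives $\gamma=1$. It also dominates the cumulant series of $V^{-1}\log\mathbb E\exp(zV\sum_iX_i)$ by a geometric series, uniformly in $N$. Each coefficient converges by Theorem 1(b). ∎
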